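% Claude. Autonomous unpublished manuscript
\magnification=\magstep 1
\baselineskip=15pt
\parskip=3pt plus1pt minus.5pt
\font\hd=cmbx10 scaled\magstep1

\centerline{\hd Translations of Torus Fibrations: A Proof by Averaging.}
\medskip
\bigskip
\bigskip
{\hd \S 0. Introduction.}

In [6], Gross investigated what the conjecture of Strominger, Yau and Zaslow
[12] would mean for the topology of a Calabi-Yau manifold. If
$f:X\rightarrow B$ is a special Lagrangian torus fibration with a zero
section, then fibrewise translation by a second section $\sigma$ is a
diffeomorphism $T_\sigma$ of $X$. Gross conjectured that the monodromy at a
large complex structure limit point consists of such translations, and his main
theorem ([6], Theorem 4.1) computes their effect on cohomology. When $f$ is
simple, $T_\sigma^*-I$ lowers the Leray filtration by one step. On the graded
pieces it is, up to an explicit sign, cup product with the class $D$ which
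$\sigma$ defines on the dual fibration. Granting his conjecture, he deduced that
the limiting Yukawa couplings of $X$ are, up to sign, the intersection numbers
of the mirror, and that for threefolds the Leray and weight filtrations agree.

This paper gives a short proof of that theorem, in all dimensions and degrees,
with the singular fibres and the signs included.

The proof in [6] rests on homotopies. Locally on $B$, the map $T_\sigma$ is
isotopic to the identity. By triangulating prisms, these isotopies are made into
operators on singular cochains, which are used to correct a \v Cech cocycle
twice. The difference of two such operators is then shown to sweep chains
around a loop in the fibre, and a separate lemma identifies sweeping with
contraction.

We use no homotopy at all. If $\alpha$ is a closed form, simplicity already
implies that $T_\sigma^*\alpha-\alpha=d\beta$ locally on $B$, and our
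observation is that {\it any} primitive $\beta$ will do. Let a bar denote the
average over the smooth fibres, and write $T_\sigma$ in angle coordinates as
$x\mapsto x+s$. The formula $T_\sigma^*dx=dx+ds$ forces
$$\bar\beta=\iota(s)\bar\alpha+\hbox{(a locally constant term)}.\leqno{(0.1)}$$
By simplicity again, the last term extends across the discriminant locus, so it
contributes only a coboundary. The theorem is obtained by applying the \v Cech
differential to (0.1).

Several related results have appeared since [6]. Zharkov [13] showed that the
monodromy of certain families of toric hypersurfaces is a translation. Formulae
expressing monodromy as a product with a class of degree one were found by Gross
and Siebert for toric degenerations ([8], Theorem 5.1), by Mikhalkin and Zharkov
for tropical varieties [11], and by Achinger and Ogus for logarithmic nearby
cycles [1]. Farb and Looijenga [4] determined the action of smooth translations
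on elliptic surfaces with nodal fibres. These results concern other settings or
surfaces only, and we know of no earlier proof of Gross's statement besides his
own.

The tools below are standard. We keep the \v Cech double complex and the sign
conventions of [6], with forms in place of singular cochains. Averaging forms
over a compact group goes back to \'E. Cartan, and torus-invariant forms are the
usual language of mirror symmetry without singular fibres (see [9], [10]).
Working on the smooth locus and pushing forward is also a feature of [8],
\S 5.1, and [1] likewise obtains its easier proof by using differential forms.
Our contribution is the use of (0.1) in place of the homotopy operators.

In \S 1 we recall the objects which appear in the theorem. In \S 2 we state
and prove it.

{\it A note on notation:} We write $X_b=f^{-1}(b)$ and
$U_{i_0\ldots i_p}=U_{i_0}\cap\cdots\cap U_{i_p}$. The \v Cech differential is
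$\delta$. Contraction is always in the first variable:
$\iota(v)\alpha=\alpha(v,\ldots)$.

\bigskip
{\hd \S 1. Simple Fibrations and Translation by a Section.}

Let $X$ be a compact Calabi-Yau $n$-fold, $B$ a compact $n$-manifold, and
$f:X\rightarrow B$ a $C^\infty$ special Lagrangian torus fibration with a
$C^\infty$ section $\sigma_0$. Let $j:B_0\hookrightarrow B$ be the complement of
the discriminant locus, and $f_0$ the part of $f$ lying over $B_0$. Action-angle
coordinates [3] identify $f^{-1}(B_0)$ with ${\cal T}^*_{B_0}/\Lambda$, where
$\Lambda$ is a local system of lattices and $\sigma_0$ is the zero section. Thus
$R^qf_{0*}{\bf Q}=\bigwedge^q\Lambda_{\bf Q}^\vee$.

\proclaim Definition 1.1. ([6], \S 2) The fibration $f$ is simple if restriction
$R^qf_*{\bf Q}\rightarrow j_*R^qf_{0*}{\bf Q}$ is an isomorphism for every $q$.
A permissible dual of $f$ is a simple torus fibration
$\check f:\check X\rightarrow B$ which over $B_0$ is the torus bundle dual to
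$f_0$.

From now on $f$ is simple and $\check f$ is a permissible dual, so that
$$R^qf_*{\bf Q}=j_*{\textstyle\bigwedge^q}\Lambda_{\bf Q}^\vee,\qquad
R^q\check f_*{\bf Q}=j_*{\textstyle\bigwedge^q}\Lambda_{\bf Q}.$$
The orientation of the fibres trivializes $\bigwedge^n\Lambda$. Sending
$w\in\bigwedge^{n-q}\Lambda_{\bf Q}$ to the functional $u\mapsto u\wedge w$
then gives the duality isomorphism
$$R^{n-q}\check f_*{\bf Q}\cong R^qf_*{\bf Q}.\leqno{(1.1)}$$

Next let $\sigma$ be a $C^\infty$ section. The map $T_\sigma$ and the class
$[\sigma]$ are defined in [6], \S 3, by representing $\sigma$ by 1-forms $s_i$
on the members $U_i$ of an open covering of $B$. (The construction is detailed
in [7], \S 2.) All we use of the definition of $T_\sigma$ is that it is a
smooth map $X\rightarrow X$, that $f\circ T_\sigma=f$, and that
$$T_\sigma(x)=x+s_i(b)\qquad
\hbox{for $x\in X_b$, $b\in U_i\cap B_0$.}\leqno{(1.2)}$$
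Over $B_0$ the differences $s_k-s_i$ lie in
$\Lambda\cong R^{n-1}f_{0*}{\bf Z}$. By definition,
$[\sigma]\in H^1(B,R^{n-1}f_*{\bf Z})$ is the class of the cocycle
$(U_{ik},s_k-s_i)$. Its image $D\in H^1(B,R^1\check f_*{\bf Q})$ under (1.1) is
the class of the same cocycle, viewed in $j_*\Lambda_{\bf Q}$.

The map
$$\langle\cdot,D\rangle:H^p(B,R^qf_*{\bf Q})\rightarrow
H^{p+1}(B,R^{q-1}f_*{\bf Q})$$
is defined by passing to $\check f$ via (1.1), multiplying on the right by $D$
in the $E_2$ term of the Leray spectral sequence of $\check f$, and passing back.
This $E_2$ product is $(-1)^{n-q}$ times the \v Cech cup product. For $u$, $w$,
$\lambda$ of degrees $q-1$, $n-q$, $1$ we have
$u\wedge w\wedge\lambda=(-1)^{n-1}\lambda\wedge u\wedge w$, so (1.1) turns
$w\mapsto w\wedge\lambda$ into $(-1)^{n-1}\iota(\lambda)$. Hence if
$e\in H^p(B,R^qf_*{\bf Q})$ is the class of a cocycle $(e_{i_0\ldots i_p})$, then
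$\langle e,(-1)^qD\rangle$ is the class of the cocycle
$$-\iota(s_{i_{p+1}}-s_{i_p})\,e_{i_0\ldots i_p}.\leqno{(1.3)}$$

{\it Remark 1.2.} Since $X$ and $B$ are compact, the sheaves $R^qf_*{\bf R}$ and
the real Leray spectral sequence are obtained from the rational ones by
tensoring with ${\bf R}$. Simplicity also persists over ${\bf R}$. Indeed, the
isomorphism $f_*{\bf Q}\rightarrow j_*{\bf Q}$ factors through the surjection
$\sigma_0^*:f_*{\bf Q}\rightarrow{\bf Q}_B$, so $j_*{\bf Q}={\bf Q}_B$. Thus
$U\cap B_0$ is connected for every connected open set $U$. The sections of a
local system on $U\cap B_0$ are then the monodromy invariants of one stalk, and
taking invariants commutes with $\otimes{\bf R}$. Therefore
$$R^qf_*{\bf R}=j_*R^qf_{0*}{\bf R}.\leqno{(1.4)}$$

\bigskip
{\hd \S 2. Averaging and the Leray Filtration.}

\proclaim Theorem 2.1. (Gross, [6], Theorem 4.1) Let $f$, $\check f$, $\sigma$
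and $D$ be as in \S 1. Let $H^m(X,{\bf Q})=F_m\supseteq\cdots\supseteq F_0
\supseteq 0$ be the Leray filtration, so that $F_q/F_{q-1}\cong E_\infty^{p,q}$
for $p+q=m$. Then $T_\sigma^*-I$ maps $F_q$ into $F_{q-1}$, and the resulting map
$F_q/F_{q-1}\rightarrow F_{q-1}/F_{q-2}$ is induced by
$$\langle\cdot,(-1)^qD\rangle:H^p(B,R^qf_*{\bf Q})\rightarrow
H^{p+1}(B,R^{q-1}f_*{\bf Q}).$$

Write $N=T_\sigma^*-I$, on forms as well as on cohomology. Let $U\subseteq B$ be
open and let $\alpha$ be a $q$-form on $f^{-1}(U)$, not necessarily closed. For
$b\in U\cap B_0$, let $\bar\alpha(b)$ be the average of all translates of
$\alpha|_{X_b}$. This is a constant form on the torus $X_b$, so $\bar\alpha$ is
a smooth section over $U\cap B_0$ of the flat vector bundle with fibres
$\bigwedge^q\Lambda_b^\vee\otimes{\bf R}=H^q(X_b,{\bf R})$. In this language,
(1.4) says that {\it the flat sections of this bundle over $U\cap B_0$ are
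exactly the sections of $R^qf_*{\bf R}$ over $U$.}

\proclaim Lemma 2.2. Let $\alpha$ be a $q$-form on $f^{-1}(U)$, where
$U\subseteq U_i$, and put $s=s_i$.
\hfil\break (1) $\overline{N\alpha}=0$.
\hfil\break (2) If $d\alpha=0$, then $\bar\alpha$ is flat, and is the section of
$R^qf_*{\bf R}$ over $U$ defined by $\alpha$.
\hfil\break (3) If $d\alpha=0$ and $N\alpha=d\beta$, then
$\bar\beta-\iota(s)\bar\alpha$ is flat.

Proof. (1) holds because $T_\sigma$ is a translation on each smooth fibre, and
(2) because a closed form on a torus is cohomologous to its average.

Statement (3) is local on $B_0$. Choose coordinates $y_1,\ldots,y_n$ on the base
and a basis of $\Lambda$, giving fibre coordinates
$x_1,\ldots,x_n\in{\bf R}/{\bf Z}$. Then $T_\sigma(y,x)=(y,x+s(y))$, with
$s=(s^1,\ldots,s^n)$. Averaging forms over the translations
$(y,x)\mapsto(y,x+t)$, $t\in{\bf R}^n/{\bf Z}^n$, commutes with $d$ and with
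$T_\sigma^*$, and leaves $\bar\alpha$ and $\bar\beta$ unchanged. So we may assume
that the coefficients of $\alpha$ and $\beta$ depend only on $y$. Then
$\bar\alpha$ and $\bar\beta$ consist of the terms of $\alpha$ and $\beta$ which
contain no $dy$.

Now compute modulo terms containing two or more $dy$'s. Since
$T_\sigma^*dx_k=dx_k+ds^k$, both $d$ and $N$ raise the number of $dy$'s in such
forms. Hence
$$d\bar\beta\equiv d\beta=N\alpha\equiv N\bar\alpha\equiv
\sum_k ds^k\wedge\iota(\partial/\partial x_k)\bar\alpha
=d(\iota(s)\bar\alpha),$$
the last step because $\bar\alpha$ has constant coefficients by (2). Every term
at either end contains exactly one $dy$, so the two ends are equal. Thus the
coefficients of $\bar\beta-\iota(s)\bar\alpha$ are locally constant. $\bullet$

{\it Proof of Theorem 2.1.} By Remark 1.2 we may use real coefficients. We recall
the usual description of the Leray spectral sequence ([2], \S\S 8 and 14, and
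[5], II.5.10). It is the direct limit, over finite open coverings $\{U_i\}$ of
$B$, of the spectral sequences of the \v Cech-de Rham complexes
$$C^{p,q}=\prod_{i_0,\ldots,i_p}
\{\hbox{$q$-forms on $f^{-1}(U_{i_0\ldots i_p})$}\},\qquad
d_{tot}=\delta+(-1)^pd.$$
The classes in $F_q\subseteq H^{p+q}(X,{\bf R})$ are those of the
$d_{tot}$-cocycles
$$a=\alpha+\alpha'+\cdots,\qquad
\alpha\in C^{p,q},\quad\alpha'\in C^{p+1,q-1},\quad\ldots.$$
The leading term $\alpha$ consists of closed forms. These define a \v Cech cocycle
of $R^qf_*{\bf R}$, which is $\bar\alpha$ by Lemma 2.2 (2). Its class
$e\in E_2^{p,q}$ survives to $E_\infty^{p,q}$, where it represents $[a]$ modulo
$F_{q-1}$, and every surviving class arises in this way.

Take such an $a$, on a covering fine enough that the $s_i$ are defined. By Lemma
2.2 (1) and (2), each $N\alpha_{i_0\ldots i_p}$ defines the zero section of
$R^qf_*{\bf R}$. That is, it is exact over a neighborhood of each point of
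$U_{i_0\ldots i_p}$. After refining the covering we therefore have
$$N\alpha=d\beta\qquad\hbox{for some $\beta\in C^{p,q-1}$},$$
where $\beta=0$ if $q=0$. (Shrink each $U_i$ to a relatively compact open subset,
keeping a covering. By Lebesgue's lemma, any refinement of this of small enough
mesh will do.) So $N[a]$ is represented by
$$Na-(-1)^pd_{tot}\beta=\bigl(N\alpha'-(-1)^p\delta\beta\bigr)+\cdots,$$
whose leading term lies in $C^{p+1,q-1}$. Thus $N[a]\in F_{q-1}$. Since
$\overline{N\alpha'}=0$, the image of $N[a]$ in $F_{q-1}/F_{q-2}$ is represented
by the \v Cech cocycle $-(-1)^p\delta\bar\beta$ of $R^{q-1}f_*{\bf R}$.

Put $\gamma_{i_0\ldots i_p}=\iota(s_{i_p})\bar\alpha_{i_0\ldots i_p}$. By Lemma
2.2 (3), $\bar\beta-\gamma$ is flat, so by (1.4) it is a \v Cech cochain of
$R^{q-1}f_*{\bf R}$ on all of $B$. Our cocycle is therefore cohomologous to
$-(-1)^p\delta\gamma$. Finally, $\delta\bar\alpha=0$, so the Leibniz rule for
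$\delta$ gives
$$-(-1)^p(\delta\gamma)_{i_0\ldots i_{p+1}}
=-\iota(s_{i_{p+1}}-s_{i_p})\,\bar\alpha_{i_0\ldots i_p}.$$
By (1.3), this represents $\langle e,(-1)^qD\rangle$. $\bullet$

{\it Example 2.3.} The signs can be checked on the Dehn twist. Let
$X={\bf R}^2/{\bf Z}^2$, $f(y,x)=y$ and $T_\sigma(y,x)=(y,x+y)$, so that the $s_i$
are local real-valued branches of $y$. For $a=dx$ we have $Na=dy$, and we may
take $\beta_i=s_i$. Then $dy-d_{tot}\beta=-\delta\beta$, so $N[dx]$ is the class
of the cocycle $-(s_k-s_i)$. This is $\langle[dx],-D\rangle$, as the theorem
asserts for $p=0$, $q=1$.

{\it Remark 2.4.} The Lagrangian condition served only to define $T_\sigma$ and
$D$. With (1.3) as the formula for the induced map, the proof applies to any
smooth simple fibration of compact manifolds, with a section, which over $B_0$ is
a vector bundle modulo a lattice, and to any smooth map over $B$ of the form
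(1.2). In particular the $s_i$ need only be defined on $U_i\cap B_0$, and the
translations by $ts_i$, $0<t<1$, need not extend to the singular fibres. The
prism operators of [6] require such an extension. On the other hand,
differential forms do not see torsion, so for a version of Theorem 2.1 over
${\bf Z}$ the singular cochains of [6] remain the natural tool.

\bigskip
{\hd Bibliography}

\item{[1]} Achinger, P., and Ogus, A., ``Monodromy and Log Geometry,''
arXiv:1802.02234.
\item{[2]} Bott, R., and Tu, L., {\it Differential Forms in Algebraic Topology},
Springer-Verlag, 1982.
\item{[3]} Duistermaat, J., ``On Global Action-Angle Coordinates,''
{\it Comm. Pure Appl. Math.}, {\bf 33}, (1980) 687--706.
\item{[4]} Farb, B., and Looijenga, E., ``The Smooth Mordell-Weil Group and
Mapping Class Groups of Elliptic Surfaces,'' arXiv:2403.15960.
\item{[5]} Godement, R., {\it Topologie Alg\'ebrique et Th\'eorie des Faisceaux},
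Hermann, Paris, 1958.
\item{[6]} Gross, M., ``Special Lagrangian Fibrations I: Topology,''
alg-geom/9710006.
\item{[7]} Gross, M., ``Special Lagrangian Fibrations II: Geometry,''
math/9809072.
\item{[8]} Gross, M., and Siebert, B., ``Mirror Symmetry via Logarithmic
Degeneration Data II,'' arXiv:0709.2290.
\item{[9]} Lau, S.-C., Tseng, L.-S., and Yau, S.-T., ``Non-K\"ahler SYZ Mirror
Symmetry,'' arXiv:1409.2765.
\item{[10]} Leung, N.C., ``Mirror Symmetry without Corrections,''
{\it Comm. Anal. Geom.}, {\bf 13}, (2005) 287--331.
\item{[11]} Mikhalkin, G., and Zharkov, I., ``Tropical Eigenwave and Intermediate
Jacobians,'' arXiv:1302.0252.
\item{[12]} Strominger, A., Yau, S.-T., and Zaslow, E., ``Mirror Symmetry is
T-Duality,'' {\it Nucl. Phys.}, {\bf B479}, (1996) 243--259.
\item{[13]} Zharkov, I., ``Torus Fibrations of Calabi-Yau Hypersurfaces in Toric
Varieties and Mirror Symmetry,'' math/9806091.

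\end
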